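\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\allowdisplaybreaks

\newcommand{\lname}{ForestActris}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\rl}[1]{\textnormal{\textsc{#1}}}
\newcommand{\wand}{\mathrel{-\!\!*}}
\newcommand{\later}{{\triangleright}}
\newcommand{\up}{{\mid\!\Rrightarrow}}
\newcommand{\upd}[2]{{}^{#1}\!\up^{#2}\,}
\newcommand{\vs}{\Rrightarrow}
\newcommand{\wpre}[2]{\s{wp}\;#1\;\{#2\}}
\newcommand{\hoare}[3]{\{#1\}\;#2\;\{#3\}}
\newcommand{\lc}{\text{\pounds}}
\newcommand{\emp}{\s{emp}}
\newcommand{\any}{\s{any}}
\newcommand{\mem}{\s{mem}}
\newcommand{\False}{\s{False}}
\newcommand{\hdl}{\s{hdl}\,}
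\newcommand{\obs}{\s{obs}\,}
\newcommand{\due}{\s{due}\,}
\newcommand{\vacant}{\s{empty}\,}
\newcommand{\reg}{\s{reg}}
\newcommand{\opened}{\s{opened}}
\newcommand{\node}{\s{node}}
\newcommand{\None}{\kw{None}}
\newcommand{\Some}{\kw{Some}\,}
\newcommand{\take}{\kw{take}\;}
\newcommand{\Let}[2]{\kw{let}\;#1=#2\;\kw{in}\;}
\newcommand{\ch}{\rightarrowtail}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\pend}{\mathbf{end}}
\newcommand{\snd}{{!}}
\newcommand{\rcv}{{?}}
\newcommand{\msg}[3]{#1\langle #2\rangle\{#3\}.\,}
\newcommand{\Sep}{\mathop{\text{\Large$\ast$}}\nolimits}

\title{\lname: Sound and Complete Reasoning about\\
Deadlock Freedom for Sessions and Locks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Actris is a separation logic for programs that mix message passing with other
forms of concurrency. Its adequacy theorem gives safety and postcondition
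validity, but it admits deadlocks. LinearActris excludes deadlocks and memory
leaks, but has no locks, no invariants, and no asynchronous subprotocols.
We present \textbf{\lname}, which has all three, and prove that its adequacy
theorem is exact: a closed program has a proof \emph{if and only if} it is safe,
satisfies its postcondition, and can neither deadlock nor leak. With time
credits, provability characterises the programs that moreover terminate under
every scheduler.

The logic rests on \emph{regions}: invariants that may store linear resources,
are shared along a forest, and come with a local progress condition. From its
primitive rules we derive the Actris 2.0 rules for starting, sending, receiving
and subprotocols, together with two kinds of locks. This combines session-based
and lock-order-based deadlock freedom in one higher-order logic, a problem posed
by the authors of Actris 2.0.
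\end{abstract}

\section{Introduction}

A program that communicates over channels often also shares memory under locks.
Actris 2.0~\cite{actris} verifies such programs by adding session-type-like
protocols to Iris~\cite{iris}. Its main result is an adequacy theorem: if
$\hoare{\s{True}}{e}{v.\,\varphi\,v}$ is derivable, then $e$ is safe and its
result satisfies $\varphi$. The theorem says nothing about waiting. One can
verify a program that creates a channel and then waits forever for a message.

In this paper we strengthen the theorem in two ways. A proof also guarantees
deadlock freedom, leak freedom and, if desired, termination. Conversely, every
program with these properties has a proof.

\subsection{Deadlock freedom in separation logic}

There are two established ways to exclude deadlocks. The first is
\emph{topological}: threads and channels are arranged in a forest, and the two
ends of each channel follow dual protocols. LinearActris~\cite{linear} brought
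this method to separation logic. To our knowledge it has the strongest adequacy
theorem among the descendants of Actris, giving global progress and leak
freedom. It does not support locks or Iris invariants, its subprotocols cannot
move a send ahead of a receive, and it does not address termination. The second
way is \emph{order-based}: a thread may only wait for something whose level is
below all of its own obligations~\cite{lms,hamin}. This allows any topology, but
every channel has to be given levels.

Hinrichsen et al.~\cite[\S12]{actris} ask for an Iris-based logic that combines
the two methods. Two small programs show what such a logic has to handle.

\subsection{Two examples}\label{sec:examples}

A lock is a reference that holds $\Some v$ when it is available. The operation
$\kw{take}$ waits for the value and leaves $\None$ behind. In the first program,
two threads share both a channel and a lock:
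\[
\begin{array}{l}
\kw{add}\;m\;k := \Let{n}{\take m} m\gets\Some(n+k)\\[2pt]
\mathit{prog}_1 :=
\begin{array}[t]{@{}l}
\Let{m}{\kw{ref}\,(\Some 0)}\\
\Let{c}{\kw{start}\,(\lambda c'.\ \kw{add}\;m\;20;\ \kw{send}\;c'\,();\
  \kw{recv}\;c';\ \kw{close}\;c')}\\
\kw{add}\;m\;22;\ \kw{send}\;c\,();\ \kw{recv}\;c;\ \kw{close}\;c;\\
\Let{n}{\take m}\kw{free}\;m;\ n
\end{array}
\end{array}
\]
The lock and the channel form a cycle, so the topological method does not apply.
Both threads also send before they receive, so their behaviours are not dual.
In the second program, two workers share an endpoint, and each of them receives
\emph{while holding} the lock:
\[
\begin{array}{l}
\kw{worker}\;l\;c :=
\begin{array}[t]{@{}l}
\Let{k}{\take l}\kw{send}\;c\,();\ \kw{recv}\;c;\\
\kw{if}\;k=1\;\kw{then}\;(\kw{free}\;l;\ \kw{close}\;c)\;
  \kw{else}\;l\gets\Some(k-1)
\end{array}\\[2pt]
\mathit{prog}_2 :=
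\begin{array}[t]{@{}l}
\Let{c}{\kw{start}\,(\lambda c'.\ \kw{recv}\;c';\ \kw{send}\;c'\,();\
  \kw{recv}\;c';\ \kw{send}\;c'\,();\ \kw{close}\;c')}\\
\Let{l}{\kw{ref}\;\None}\kw{fork}\,\{\kw{worker}\;l\;c\};\ l\gets\Some 2;\
  \kw{worker}\;l\;c
\end{array}
\end{array}
\]
We will verify both programs without assigning a level to any channel.

\subsection{Contributions and outline}

\begin{itemize}
\item We introduce \lname, a linear logic on top of Iris with regions and
  obligations, for a language with a single blocking primitive
  (\S\ref{sec:lang} and \S\ref{sec:logic}).
\item We prove that it is adequate (\S\ref{sec:model}) and complete
  (\S\ref{sec:complete}) for the conjunction of safety, postcondition validity,
  deadlock freedom, leak freedom and an optional bound on running time.
  This is Theorem~\ref{thm:main}.
\item We derive rules for session channels with all the subprotocol rules of
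  Actris 2.0, for ordered locks, and for locks that protect endpoints
  (\S\ref{sec:tour} and \S\ref{sec:derive}).
\end{itemize}
The proofs are on paper and have not been mechanised.

\section{Programming language semantics}\label{sec:lang}

\subsection{Syntax and operational semantics}

We use HeapLang as presented in~\cite[\S2]{actris}: an untyped call-by-value
$\lambda$-calculus with $\kw{ref}$, loads, stores, $\kw{CAS}$ and $\kw{fork}$.
Equality is the only pure operation on locations. A configuration $(T;\sigma)$
consists of a list of threads and a finite heap. We write $\None$ for
$\kw{inj}_1\,()$ and $\Some v$ for $\kw{inj}_2\,v$, and add two operations with
the evident evaluation contexts $K$:
\[
(\kw{free}\;\ell;\sigma[\ell\gets v])\to(();\sigma\setminus\ell)
\qquad
(\take\ell;\sigma[\ell\gets\Some v])\to(v;\sigma[\ell\gets\None])
\]
A thread is \emph{blocked} in $\sigma$ if it has the form $K[\take\ell]$ with
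$\sigma(\ell)=\None$.

\begin{definition}\label{def:correct}
Let $N\in\mathbb N\cup\{\infty\}$ and let $\varphi$ be a meta-level predicate on
values. A closed expression $e$ is \emph{$N$-correct for $\varphi$} if the
following hold whenever $([e];\emptyset)$ reduces in $n$ steps to $(T;\sigma)$.
\begin{enumerate}
\item Every thread is a value, is reducible, or is blocked.
\item If the main thread $T_0$ is a value $v$, then $\varphi\,v$.
\item If no thread is reducible, then all threads are values and
  $\sigma=\emptyset$.
\item $n\le N$.
\end{enumerate}
\end{definition}

Items 1 and 2 are the guarantees of Actris. Item 3 is the deadlock and leak
freedom of LinearActris.

\subsection{Implementation of channels}

In Actris a receiver polls a buffer under a spin lock. That code admits no
termination theorem: even a fair scheduler may run the sender only at moments
when the receiver holds the lock. We instead use one linked list for each
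direction, as in~\cite{haskell,mini}. An endpoint stores the cell $s$ to be
written next, the cell $r$ to be read next, and a flag $f$ that tells the second
party to close that it should free the channel.
\begin{align*}
\kw{start}\;g :={}& \Let{a}{\kw{ref}\;\None}\Let{b}{\kw{ref}\;\None}
   \Let{f}{\kw{ref}\;\kw{false}}\\
 &\Let{c_0}{\kw{ref}\,(a,b,f)}\Let{c_1}{\kw{ref}\,(b,a,f)}
   \kw{fork}\,\{g\;c_1\};\ c_0\\
\kw{send}\;c\;v :={}& \Let{(s,r,f)}{{!}c}\Let{s'}{\kw{ref}\;\None}
   s\gets\Some(v,s');\ c\gets(s',r,f)\\
\kw{recv}\;c :={}& \Let{(s,r,f)}{{!}c}\Let{(v,r')}{\take r}
   \kw{free}\;r;\ c\gets(s,r',f);\ v\\
\kw{close}\;c :={}& \Let{(s,r,f)}{{!}c}\kw{free}\;c;\\
 &\kw{if}\;\kw{CAS}\;f\;\kw{false}\;\kw{true}\;\kw{then}\;()\;\kw{else}\;
   (\kw{free}\;s;\ \kw{free}\;r;\ \kw{free}\;f)
\end{align*}

\section{The \lname{} logic}\label{sec:logic}

\subsection{Linear propositions}\label{sec:props}

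\lname{} is a higher-order separation logic with unit $\emp$, the later modality
$\later$, and L\"ob induction. It is linear, so $P*Q$ does not in general entail
$P$. The proposition $\any$ holds of all resources, and $P^k$ is the $k$-fold
separating conjunction of $P$.

Every Iris proposition, including every pure one, is a proposition of \lname{}.
Such propositions may be discarded and keep their Iris laws. In particular we
have Iris's ghost state and invariants, the exclusive assertion $\ell\mapsto v$,
and later credits $\lc n$~\cite{credits}. The update modality $\upd{E_1}{E_2}$
has the usual monad and frame laws and includes Iris's updates. We omit the
masks when both are $\top$, and write $P\vs Q$ for $P\vdash\up Q$. Under an
update, a later can be removed from any proposition for the price $\lc 1$. It
can be removed for free from \emph{timeless} propositions. These include $\mem$,
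points-to assertions, credits and first-order ghost state, and they are closed
under $*$, $\vee$ and $\exists$.

There are two primitive linear resources. The token $\mem$ is the duty to free
one heap cell, and we put $\ell\Mapsto v:=\ell\mapsto v*\mem$. The \emph{handle}
$\hdl\rho$ connects its owner to the region $\rho$.

The logic has a timed and an untimed version. In the timed version, $\$n$ denotes
$n$ time credits~\cite{time}, with $\$(n+n')\dashv\vdash\$n*\$n'$. In the untimed
version, $\$n$ and $\$\infty$ stand for $\emp$.

\subsection{Regions and obligations}

A region is described by linear propositions $I(k)$ for $k\ge1$ and an Iris
proposition $W$. The invariant $I(k)$ holds while $k$ handles exist, and we put
$I(0):=\emp$. The \emph{witness} $W$ is what a thread must show in order to wait
on the region. The pair $(I,W)$ is \emph{progressive} if the holders of the
handles cannot all be waiting:
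\[
I(k)*W^k\vdash\later\False\qquad\text{for all }k\ge1.
\]
Witnesses typically mention the Iris proposition $\vacant\ell$, which says that
no thread can run any more and that $\ell$ holds $\None$. The persistent
assertion $\reg(\rho,I,W)$ records the description of $\rho$. The assertion
$\opened(\rho,I,k)$ is a handle through which the region is currently open.
Regions live in a fixed namespace $\mathcal N$, and $M:=\top\setminus\mathcal N$.

Each thread also receives an Iris assertion $\obs O$, where $O$ is a finite
multiset of \emph{levels} $\lambda\in\mathbb Q$. The token $\due\lambda$ is
evidence that some thread has an obligation at level $\lambda$. We write
$\lambda<O$ if $\lambda$ is below every element of $O$. A blocked thread
justifies its wait either by a region or by a level:
\[
\s{waiting}:=\any*\Big(
 \big(\obs\emptyset*\exists\rho,I,W.\ \reg(\rho,I,W)*\hdl\rho*W\big)\vee
 \big(\exists O,\lambda.\ \obs O*\lambda<O*\upd{\top}{\emptyset}\due\lambda\big)
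\Big)
\]

\subsection{Proof rules}

Each heap operation $a$ has the following preconditions $A$ and postconditions
$B(w)$.
\[
\begin{array}{l|l|l}
a & A & B(w)\\\hline
\kw{ref}\;v & \emp & \exists\ell.\ w=\ell*\ell\Mapsto v\\
{!}\ell & \ell\mapsto u & w=u*\ell\mapsto u\\
\ell\gets v & \ell\mapsto u & w=()*\ell\mapsto v\\
\kw{CAS}\;\ell\;u\;v & \ell\mapsto u & w=\kw{true}*\ell\mapsto v\\
\kw{CAS}\;\ell\;u'\;v & \ell\mapsto u\ \text{ with }u\ne u'
   & w=\kw{false}*\ell\mapsto u\\
\kw{free}\;\ell & \ell\Mapsto u & w=()\\
\take\ell & \ell\mapsto\Some v & w=v*\ell\mapsto\None
\end{array}
\]
With $(A,B)$ ranging over the instances of this table for $a$, put
\[
\s{step}_E(a,\Phi):=\$1*\exists A,B,j.\ (\mem^j*\any)\wedge
 \big(A*\forall w.\ B(w)*\lc j\wand\upd{E}{\top}\Phi\,w\big).
\]
Thus a thread that owns $j$ cells during a step gains $j$ extra later credits.
This replaces the skip instructions in Actris's implementation of $\kw{send}$.

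\begin{figure}[t]
\textbf{Structural rules:}
\begin{gather*}
\up\Phi\,v\vdash\wpre{v}{\Phi}\tag{\rl{Wp-val}}\\
\up\wpre{e}{\Phi}\vdash\wpre{e}{\Phi}\tag{\rl{Wp-upd}}\\
\wpre{e}{v.\,\wpre{K[v]}{\Phi}}\vdash\wpre{K[e]}{\Phi}\tag{\rl{Wp-bind}}\\
\wpre{e}{\Phi}*(\forall v.\ \Phi\,v\wand\up\Psi\,v)\vdash\wpre{e}{\Psi}
  \tag{\rl{Wp-wand}}
\end{gather*}
\textbf{Program steps:}
\begin{gather*}
\$1*(\lc1\wand\wpre{e'}{\Phi})\vdash\wpre{e}{\Phi}
  \quad\text{if $e\to e'$ is a pure step}\tag{\rl{Wp-pure}}\\
\lc1\wand\upd{\top}{E}\s{step}_E(a,\Phi)\ \vdash\ \wpre{a}{\Phi}
  \quad\text{if $a$ is not a }\kw{take}\tag{\rl{Wp-heap}}\\
\begin{array}{l}
(\vacant\ell\wand\up\s{waiting})\ \wedge\\
\big(\lc1\wand\upd{\top}{E}(\s{step}_E(\take\ell,\Phi)\vee
  (\ell\mapsto\None*\any))\big)\ \vdash\ \wpre{\take\ell}{\Phi}
\end{array}\tag{\rl{Wp-take}}\\
\begin{array}{l}
\lc1\wand\upd{\top}{M}\exists\rho,I,k.\ \$1*\opened(\rho,I,k)*
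  (\hdl\rho*\obs\emptyset\wand\wpre{e}{\obs\emptyset})\ *\\
\qquad(\opened(\rho,I,k+1)\wand\upd{M}{\top}\Phi\,())\ \vdash\
  \wpre{\kw{fork}\,\{e\}}{\Phi}
\end{array}\tag{\rl{Wp-fork}}
\end{gather*}
\textbf{Regions and obligations:}
\begin{gather*}
\emp\vdash\upd{\top}{M}\exists\rho.\ \reg(\rho,I,W)*\opened(\rho,I,1)
  \quad\text{if $(I,W)$ is progressive}\tag{\rl{Reg-new}}\\
\reg(\rho,I,W)*\hdl\rho\vdash\upd{\top}{M}\exists k\ge1.\
  \opened(\rho,I,k)*\later I(k)\tag{\rl{Reg-open}}\\
\opened(\rho,I,k)*\later I(k)\vdash\upd{M}{\top}\hdl\rho\tag{\rl{Reg-close}}\\
\opened(\rho,I,k+1)*I(k)\vdash\upd{M}{\top}\emp\tag{\rl{Reg-leave}}\\
\obs O\vdash\upd{E}{E}\obs(O\uplus\{\lambda\})*\due\lambda\tag{\rl{Obs-add}}\\
\obs(O\uplus\{\lambda\})*\due\lambda\vdash\upd{E}{E}\obs O\tag{\rl{Obs-del}}\\
\vacant\ell*\ell\mapsto u\vdash u=\None\tag{\rl{Empty}}
\end{gather*}
\caption{The primitive rules of \lname.}\label{fig:rules}
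\end{figure}

Figure~\ref{fig:rules} lists the primitive rules. Only \rl{Wp-fork} adds a handle
to an existing region, and it gives that handle to a new thread. This keeps the
topology acyclic without any side condition. A fork that shares no region is the
special case $I(k):=\emp$ and $W:=\False$, in which both threads leave at once.
Hoare triples are persistent propositions that hide the empty set of obligations:
\[
\hoare{P}{e}{v.\,Q}:=\Box\big(P*\obs\emptyset\wand\wpre{e}{v.\,Q*\obs\emptyset}\big)
\]

\subsection{Adequacy and completeness of \lname}

A triple is \emph{derivable} if it follows from Figure~\ref{fig:rules} and the
laws of \S\ref{sec:props}. As in Iris, true meta-level facts may be used as pure
propositions, so completeness is relative to the meta-logic.

\begin{theorem}[Adequacy and completeness]\label{thm:main}
Let $e$ be closed and $N\in\mathbb N\cup\{\infty\}$. Use the timed logic if $N$
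is finite and the untimed logic otherwise. Then
$\hoare{\$N}{e}{v.\,\varphi\,v}$ is derivable if and only if $e$ is $N$-correct
for $\varphi$.
\end{theorem}

\begin{corollary}[Termination]\label{cor:term}
The triple $\hoare{\$N}{e}{v.\,\varphi\,v}$ is derivable for some finite $N$ if
and only if every maximal execution of $e$ is finite and ends with all threads
being values, an empty heap, and a result that satisfies $\varphi$.
\end{corollary}

The two directions of the theorem are proven in \S\ref{sec:adequacy} and
\S\ref{sec:complete}, and the corollary in \S\ref{sec:complete}.

\section{A tour of \lname}\label{sec:tour}

\subsection{Channels and locks}

As in Actris, a protocol $p$ is $\pend$, a send $\snd\msg{\vec x}{v}{P}p$, or a
receive $\rcv\msg{\vec x}{v}{P}p$, where $\vec x$ binds into $v$, $P$ and $p$.
The payload $P$ is now an arbitrary linear proposition. We write $\snd v.p$ and
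$\rcv v.p$ when there are no binders and $P$ is $\emp$. The dual is
$\overline p$, concatenation is $p\cdot q$, and $c\ch p$ is ownership of an
endpoint.

\begin{figure}[p]
\textbf{Channels:}
\begin{gather*}
\forall c.\ \hoare{P*c\ch\overline p}{g\;c}{\emp}\ \vdash\
  \hoare{P}{\kw{start}\;g}{c.\ c\ch p}\\
\hoare{c\ch\snd\msg{\vec x}{v}{P}p*P[\vec t/\vec x]}
  {\kw{send}\;c\;v[\vec t/\vec x]}{c\ch p[\vec t/\vec x]}\\
\hoare{c\ch\rcv\msg{\vec x}{v}{P}p}{\kw{recv}\;c}
  {w.\ \exists\vec x.\ w=v*P*c\ch p}\\
\hoare{c\ch\pend}{\kw{close}\;c}{\emp}\qquad
c\ch p*\later(p\sub q)\vdash c\ch q
\end{gather*}
\textbf{Subprotocols} (with $a\in\{\snd,\rcv\}$):
\begin{gather*}
(\forall\vec x.\ P\wand p\sub\snd v.q)\vdash p\sub\snd\msg{\vec x}{v}{P}q
  \quad(p\ne\pend)\tag{\rl{send-out}}\\
(\forall\vec x.\ P\wand\rcv v.p\sub q)\vdash\rcv\msg{\vec x}{v}{P}p\sub q
  \quad(q\ne\pend)\tag{\rl{recv-out}}\\
P[\vec t/\vec x]\vdash\snd\msg{\vec x}{v}{P}p\sub(\snd v.p)[\vec t/\vec x]
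  \tag{\rl{send-in}}\\
P[\vec t/\vec x]\vdash(\rcv v.p)[\vec t/\vec x]\sub\rcv\msg{\vec x}{v}{P}p
  \tag{\rl{recv-in}}\\
\later(p\sub q)\vdash a\,v.p\sub a\,v.q\tag{\rl{mono}}\\
\emp\vdash\rcv v.\snd w.p\sub\snd w.\rcv v.p\tag{\rl{swap}}\\
\emp\vdash p\sub p\qquad p_1\sub p_2*p_2\sub p_3\vdash p_1\sub p_3
  \tag{\rl{refl}, \rl{trans}}\\
q\sub p\vdash\overline p\sub\overline q\qquad
p_1\sub p_2*p_3\sub p_4\vdash p_1\cdot p_3\sub p_2\cdot p_4
  \tag{\rl{dual}, \rl{append}}
\end{gather*}
\textbf{Ordered locks} ($R$ is an Iris predicate; $\s{lock}^\pi$ abbreviates
$\s{lock}^\pi_\gamma(\ell,\lambda,R)$ and $\s{locked}$ abbreviates
$\s{locked}_\gamma$):
\begin{gather*}
\ell\mapsto\Some v*R\,v\vs\exists\gamma.\ \s{lock}^1\qquad
\s{lock}^{\pi+\pi'}\dashv\vdash\s{lock}^\pi*\s{lock}^{\pi'}\\
\s{lock}^\pi*\obs O*\lambda<O\vdash\wpre{\take\ell}
  {v.\ \s{lock}^\pi*\obs(O\uplus\{\lambda\})*\s{locked}*R\,v}\\
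\s{lock}^\pi*\obs(O\uplus\{\lambda\})*\s{locked}*R\,v\vdash
  \wpre{\ell\gets\Some v}{\s{lock}^\pi*\obs O}\\
\lc1*\s{lock}^1*\obs(O\uplus\{\lambda\})*\s{locked}\vs\ell\mapsto\None*\obs O
\end{gather*}
\textbf{Session locks} ($R(k,v)$ is linear; $\s{shared}$ and $\s{held}(k)$ also
depend on $\ell$ and $R$; $k\ge1$):
\begin{gather*}
\ell\Mapsto\None\vs\s{held}(1)\qquad\lc1*\s{held}(1)\vs\ell\Mapsto\None\\
\hoare{\s{shared}}{\take\ell}{v.\ \exists k\ge1.\ \s{held}(k)*R(k,v)}\\
\hoare{\s{held}(k)*R(k,v)}{\ell\gets\Some v}{\s{shared}}\qquad
\hoare{\s{held}(k+1)*R(k,v)}{\ell\gets\Some v}{\emp}\\
\hoare{P*\s{shared}}{e}{\emp}\ \vdash\
  \hoare{P*\s{held}(k)}{\kw{fork}\,\{e\}}{\s{held}(k+1)}
\end{gather*}
\caption{The derived rules of \lname.}\label{fig:derived}
\end{figure}

\begin{theorem}\label{thm:derived}
The rules of Figure~\ref{fig:derived} hold in the untimed logic. They hold in the
timed logic if a constant number of time credits is added to the precondition of
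each operation.
\end{theorem}

The proof is in \S\ref{sec:derive}. The rules for $\kw{start}$, $\kw{send}$,
$\kw{recv}$ and subprotocols are those of Actris 2.0, read linearly. Actris's
rule for creating both endpoints in one thread is absent, as it must be, because
it verifies a program that deadlocks.

The two kinds of locks complement each other. An \emph{ordered lock} may be
shared in any topology. Its holder has an obligation, and so may block only on
ordered locks of lower level. A \emph{session lock} gains participants only at a
fork. In return it may protect endpoints and other session locks, and its holder
may block freely. Its payload $R(k,v)$ knows the number $k$ of participants.

\subsection{The examples}

For $\mathit{prog}_1$ we make $m$ an ordered lock of any level, with
\[
R\,v:=\exists x,y.\ v=x+y*\gamma_1\mapsto_{1/2}x*\gamma_2\mapsto_{1/2}y
\]
for two ghost variables that start at $0$. The child gets $\s{lock}^{1/2}$ and
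the other half of $\gamma_1$. The parent keeps the other half of $\gamma_2$ and
the $\mem$ of $m$. The protocol of $c$ is
\[
\snd().\ \rcv\msg{}{()}{\s{lock}^{1/2}*\gamma_1\mapsto_{1/2}20}\pend.
\]
The child moves its send to the front of the dual protocol, using \rl{send-out},
\rl{mono}, \rl{send-in} and \rl{swap}. After receiving, the parent owns
$\s{lock}^1$. It acquires $m$, learns that $n=42$, and dissolves and frees the
lock.

For $\mathit{prog}_2$ let $p_0:=\pend$ and $p_{k+1}:=\snd().\rcv().p_k$. The
endpoint $c$ starts at $p_2$, and $l$ is a session lock with
$R(k,v):=(v=k)*c\ch p_k$. The fork turns $\s{held}(1)$ into $\s{held}(2)$, and
the store releases the lock with $R(2,2)$. A worker that acquires the lock with
$k$ participants advances $c$ to $p_{k-1}$. If $k>1$, it leaves by giving up
$R(k-1,k-1)$. If $k=1$, it recovers $l$, frees it, and closes $c$.

Neither program has a loop, so the same proofs work in the timed logic. By
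Corollary~\ref{cor:term}, both programs always terminate with an empty heap.

\section{The model of \lname}\label{sec:model}

We define \lname{} inside Iris with later credits. We use the standard libraries
for ghost maps, authoritative resources, saved propositions and (cancellable)
invariants~\cite{iris,irisref}. We also use the following soundness
theorem~\cite{credits,irisref}: if $\psi$ is a meta-level proposition and
$\lc n\vdash\upd{\top}{\emptyset}\psi$ holds in Iris, for every choice of the
ghost names that govern invariants and credits, then $\psi$ is true.

\subsection{Topologies}

A \emph{footprint} $\Sigma$ is a finite multiset of region names and copies of a
symbol $\bullet$. A \emph{topology} $G$ has as nodes the threads $0,\dots,m-1$
and finitely many region names. It assigns to each node $x$ a footprint $G(x)$,
all of whose region names are nodes. Its undirected multigraph has one edge
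between $x$ and $\rho$ for each occurrence of $\rho$ in $G(x)$. Let $k_G(\rho)$
be the total number of occurrences of $\rho$. We call $G$ \emph{valid} if
\begin{itemize}
\item its multigraph is a forest, so in particular has no loops or parallel
  edges, and
\item $G(\rho)=0$ whenever $k_G(\rho)=0$.
\end{itemize}

\begin{lemma}\label{lem:moves}
For a thread $t$, the following moves preserve validity. In (b)--(d) we assume
$\rho\in G(t)$.
\begin{enumerate}
\item[(a)] Add a fresh region with empty footprint, and add its name to $G(t)$.
\item[(b)] Redistribute $G(t)+G(\rho)$ between $t$ and $\rho$, with $t$ keeping
  its occurrence of $\rho$.
\item[(c)] Remove some $\Sigma\le G(t)-\{\rho\}$ from $G(t)$, and add a thread
  with footprint $\Sigma+\{\rho\}$.
\item[(d)] Remove $\rho$ from $G(t)$, provided $k_G(\rho)>1$ or $G(\rho)=0$.
\item[(e)] Add a $\bullet$ to $G(t)$, or remove one.
\end{enumerate}
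\end{lemma}
\begin{proof}
Move (a) adds a leaf. In (b), contracting the edge between $t$ and $\rho$ gives
the same multigraph before and after the move. A multigraph is a forest exactly
when its contraction along a non-loop edge is. Move (c) attaches a leaf to $\rho$
and then applies (b) twice, to carry $\Sigma$ from $t$ through $\rho$ to the
leaf. Move (d) deletes an edge, and (e) does not change the graph. The second
validity condition is only at risk in (d), where the proviso ensures it.
\end{proof}

\begin{lemma}\label{lem:count}
Let $G$ be valid, and let $U$ be a set of threads with $G(t)=0$ for all threads
$t\notin U$. If $U=\emptyset$, then all footprints are empty. If $U\ne\emptyset$
and a region $\rho_t\in G(t)$ is chosen for each $t\in U$, then some $\rho$ with
$k_G(\rho)\ge1$ is chosen by at least $k_G(\rho)$ threads.
\end{lemma}
\begin{proof}
Let $L$ be the set of regions with $k_G(\rho)\ge1$. All edges lie within
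$U\cup L$, and there are $\sum_{\rho\in L}k_G(\rho)$ of them. A nonempty forest
has fewer edges than nodes. So if $U\cup L\ne\emptyset$, then
\[
0\le\textstyle\sum_{\rho\in L}(k_G(\rho)-1)<|U|.
\]
Hence $U=\emptyset$ forces $L=\emptyset$, and then all footprints are empty. For
$U\ne\emptyset$, the inequality shows that not every $\rho\in L$ can be chosen at
most $k_G(\rho)-1$ times.
\end{proof}

\subsection{The model of propositions}

A linear proposition is a function from footprints to Iris propositions, and
entailment is pointwise. An Iris proposition $P$ is embedded as
$\lambda\Sigma.\ \Sigma=0*P$, and $\Box Q$ is the embedding of $\Box Q(0)$. We
define
\begin{gather*}
(P*Q)(\Sigma):=\exists\Sigma_1,\Sigma_2.\ \Sigma=\Sigma_1+\Sigma_2*
  P(\Sigma_1)*Q(\Sigma_2)\qquad
(P\wand Q)(\Sigma):=\forall\Sigma'.\ P(\Sigma')\wand Q(\Sigma+\Sigma')\\
\emp(\Sigma):=(\Sigma=0)\qquad\mem(\Sigma):=(\Sigma=\{\bullet\})\qquad
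(\hdl\rho)(\Sigma):=(\Sigma=\{\rho\})\qquad\any(\Sigma):=\s{True}
\end{gather*}
The connectives $\wedge$, $\vee$, $\forall$, $\exists$ and $\later$ are
pointwise, and so is timelessness. The laws of separation logic follow because
footprints form a commutative monoid. L\"ob induction is that of Iris, applied to
statements of the form $\Box Q$.

The Iris proposition $\s{top}(m,h)$ asserts that there is a valid topology $G$
with $m$ threads and $h$ bullets in total. It owns three authoritative resources.
\begin{itemize}
\item A ghost map with exclusive entries $\node(t,G(t))$ for threads and
  $\node(\rho,k_G(\rho),G(\rho))$ for regions.
\item A ghost map from $m$ \emph{seats} to multisets of levels. The assertion
  $\obs O$ owns some seat whose value is $O$.
\item A multiset of levels, equal to the sum of all seats. The token
  $\due\lambda$ is the fragment $\{\lambda\}$.
\end{itemize}
Let $\s{heap}^\pi(\sigma)$ be a fraction $\pi$ of the authority for $\mapsto$,
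and put $\vacant\ell:=\exists\pi,\sigma.\ \s{heap}^\pi(\sigma)*\sigma(\ell)=\None$.
For finite $N$, let $\s{time}(n)$ assert $n\le N$ and own the authority $N-n$ in
$(\mathbb N,+)$, whose fragments are the time credits. For $N=\infty$ it is
$\s{True}$. The state interpretation is
\[
S(\sigma,n,m):=\s{heap}^1(\sigma)*\s{top}(m,|\sigma|)*\s{time}(n).
\]
Write $\langle P\rangle_{t,\Theta}:=\exists\Sigma.\ \node(t,\Sigma+\Theta)*P(\Sigma)$
to say that thread $t$ holds $P$ beside the frame $\Theta$. A linear update is an
Iris update that may change the topology on behalf of the current thread:
\[
(\upd{E_1}{E_2}P)(\Sigma):=\forall t,\Theta,m,h.\
 \s{top}(m,h)*\node(t,\Sigma+\Theta)\wand
 \upd{E_1}{E_2}\big(\s{top}(m,h)*\langle P\rangle_{t,\Theta}\big)
\]
Its monad laws, the inclusion of Iris's updates, and the two ways of removing a
later are inherited from Iris. The frame law holds because $\Theta$ is arbitrary.

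For regions, let $X:=\exists k,\Sigma.\ \node(\rho,k,\Sigma)*I(k)(\Sigma)$. A
region name $\rho$ is also the ghost name of a saved proposition. With Iris's
update in the second line, we define
\begin{align*}
\reg(\rho,I,W)&:=\s{inv}^{\mathcal N}(X)*\s{saved}(\rho,W)*
  \Box\forall k\ge1,\Sigma.\ I(k)(\Sigma)*W^k\wand\later\False\\
\opened(\rho,I,k)&:=\hdl\rho*\node(\rho,k,0)*
  (\later X\wand\upd{M}{\top}\s{True})
\end{align*}

\subsection{The model of weakest preconditions}

We define $\s{wp}$ by guarded recursion. For a value,
$\wpre{v}{\Phi}:=\up\Phi\,v$. Otherwise $\wpre{e}{\Phi}$ is the conjunction
($\wedge$) of two clauses. The \emph{wait clause} is
$\vacant\ell\wand\up\s{waiting}$ if $e$ has the form $K[\take\ell]$, and $\any$
if it does not. The \emph{step clause}, at footprint $\Sigma$, is
\[
\begin{array}{l}
\forall t,\Theta,\sigma,n,m.\ S(\sigma,n,m)*\node(t,\Sigma+\Theta)*
  \lc(|\sigma|+1)\wand{}\\
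\quad\upd{\top}{\emptyset}\Big((e\text{ is reducible or blocked in }\sigma)\ *\
  \forall\,(e;\sigma)\to(e';\sigma';\vec e\,).\\
\qquad\upd{\emptyset}{\top}\big(S(\sigma',n+1,m+|\vec e\,|)*
  \langle\later\wpre{e'}{\Phi}\rangle_{t,\Theta}*
  \Sep_{e''\in\vec e}\langle\later\wpre{e''}{\obs\emptyset}\rangle_{m,0}\big)\Big)
\end{array}
\]
where $\vec e$ lists the forked threads, of which there is at most one. The wait
clause has no continuation. It is used only once an execution has come to a halt,
so invariants never need to record who is waiting.

\begin{lemma}\label{lem:rules}
The rules of Figure~\ref{fig:rules} hold in the model.
\end{lemma}
\begin{proof}
\emph{Structural rules.} \rl{Wp-val} holds by definition. For \rl{Wp-upd}, each
clause can run an update first; the step clause takes $\s{top}$ from $S$. For
\rl{Wp-bind} and \rl{Wp-wand}, the value case follows from \rl{Wp-upd} and the
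monad laws, and otherwise we use L\"ob induction. For \rl{Wp-bind}, a non-value
$e$ and $K[e]$ have the same redex. They therefore have corresponding steps and
the same wait clause. For \rl{Wp-wand}, the footprint of the wand is added to
$\Theta$ in the step clause and is absorbed by $\any$ in the wait clause.

\emph{Regions and obligations.} For \rl{Reg-new}, save $W$ under a name that is
not yet a node, apply move (a) of Lemma~\ref{lem:moves}, and allocate the Iris
invariant in its open state. For \rl{Reg-open}, open the invariant and obtain the
timeless $\node(\rho,k,\Sigma)$ together with $\later I(k)(\Sigma)$. The handle
shows that $\rho\in G(t)$, so $k\ge1$, and move (b) transfers $\Sigma$ to $t$.
\rl{Reg-close} is the reverse transfer. \rl{Reg-leave} transfers the footprint of
$I(k)$ to $\rho$, applies move (d), and closes the invariant with count $k$. The
proviso of (d) holds because $I(0)$ has empty footprint. The rules for $\obs$
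update one seat and the multiset of levels together. \rl{Empty} is agreement with
the heap authority.

\emph{Program steps.} Every step spends $\$1$ to turn $\s{time}(n)$ into
$\s{time}(n+1)$, and hands one of its $|\sigma|+1$ later credits to the premise.
For \rl{Wp-pure} nothing else changes.

For \rl{Wp-heap}, run the update in the premise. Agreement between $A$ and
$\s{heap}^1(\sigma)$ shows that $a$ is reducible. The conjunct $\mem^j*\any$ and
$\s{top}(m,|\sigma|)$ give $j\le|\sigma|$, so $\lc j$ is available. For any step
of $a$, update the heap authority to turn $A$ into $B(w)$, using move (e) for
$\kw{ref}$ and $\kw{free}$. Then run the closing update.

For \rl{Wp-take}, the first conjunct is the wait clause. The $\s{step}$ disjunct
is treated as before. In the other disjunct the thread is blocked, so there is no
step to consider.

For \rl{Wp-fork}, run the first update and let $\Sigma$ be the footprint of the
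child's wand. The assertion $\opened$ contains a handle, so move (c) applies. It
yields $\node(m,\Sigma+\{\rho\})$ and raises the count of $\rho$ to $k+1$.
Allocate an empty seat, apply the child's wand, and run the closing update.
\end{proof}

\subsection{Adequacy of \lname}\label{sec:adequacy}

\begin{proof}[Proof of Theorem~\ref{thm:main}, only if]
Fix an execution of $n$ steps from $([e];\emptyset)$ to $(T;\sigma)$, and let
$m=|T|$. We prove each item of Definition~\ref{def:correct} by Iris's soundness
theorem. The number of later credits needed depends only on this execution.

Allocate $S(\emptyset,0,1)$ together with $\node(0,0)$, $\obs\emptyset$ and
$\$N$. Let $\Phi_0\,v:=\varphi\,v*\obs\emptyset$, and let
$\Phi_t\,v:=\obs\emptyset$ for $t>0$. By Lemma~\ref{lem:rules} the triple holds
in the model, which gives $\langle\wpre{e}{\Phi_0}\rangle_{0,0}$. Apply the step
clause once for each step of the execution, and remove the resulting laters with
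credits. We obtain
\[
S(\sigma,n,m)*\Sep_{t<m}\langle\wpre{T_t}{\Phi_t}\rangle_{t,0}.
\]
Item 1 follows from the step clauses, item 2 from the value case for $T_0$, and
item 4 from $\s{time}(n)$.

For item 3, suppose that no thread is reducible. By item 1, the set $U$ of
threads that are not values consists of blocked threads. Split
$\s{heap}^1(\sigma)$ into fractions, so that each $t\in U$ gets $\vacant\ell$ for
the location it is blocked on. Now run one update for every thread in turn. Each
$t\notin U$ yields $\node(t,0)$ and $\obs\emptyset$. Each $t\in U$ yields
$\langle\s{waiting}\rangle_{t,0}$. We then hold $m$ seats. Seats are exclusive,
so these are all the seats. Let $G$ be the resulting topology. There are three
cases.

\emph{Some thread waits by a level.} Choose one whose level $\lambda$ is least,
and run its update to obtain $\due\lambda$. Then $\lambda$ occurs in some seat.
But every seat is either empty, or lies strictly above the level of a waiting
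thread and hence strictly above $\lambda$. This is a contradiction.

\emph{The set $U$ is nonempty, and every $t\in U$ waits by a region $\rho_t$.}
The handle in $\s{waiting}$ gives $\rho_t\in G(t)$. By Lemma~\ref{lem:count},
some $\rho$ is chosen by at least $k:=k_G(\rho)\ge1$ threads. Take the assertion
$\reg(\rho,I,W)$ of one of them and open its invariant. Its $\node$ entry agrees
with $G$, so we get $\later I(k)(\Sigma)$ for some $\Sigma$. Agreement of saved
propositions turns each of the $k$ witnesses into $\later W$. The progress
condition gives $\later\later\False$, and two credits give a contradiction.

\emph{The set $U$ is empty.} All threads are values. By Lemma~\ref{lem:count},
$G$ has no bullets, and so $\sigma=\emptyset$.
\end{proof}

\section{Completeness of \lname}\label{sec:complete}

We place the whole program in a single region, whose invariant owns a reachable
configuration. An invariant over reachable configurations is the method that
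Hostert et al.~\cite{complete} use for Iris. The new points are that handles
count the remaining threads, that deadlock freedom supplies the progress
condition, and that leak freedom lets the last thread leave.

\begin{proof}[Proof of Theorem~\ref{thm:main}, if]
Let $e$ be $N$-correct for $\varphi$. Allocate a ghost map from thread indices to
expressions, with authority $\s{pool}$ and exclusive entries $\s{thr}(i,e')$.
Call $(n,T,\sigma,U)$ \emph{admissible} if $([e];\emptyset)$ reduces in $n$ steps
to $(T;\sigma)$, and $U$ is a set of indices of $T$ outside which all threads are
values. Define
\begin{align*}
I(k)&:=\exists\text{ admissible }(n,T,\sigma,U).\ |U|=k*\s{pool}(T|_U)*\$(N-n)*
  \Sep_{(\ell,v)\in\sigma}\ell\Mapsto v\\
W&:=\exists i,K,\ell.\ \s{thr}(i,K[\take\ell])*\vacant\ell
\end{align*}
The invariant is timeless.

\emph{The pair $(I,W)$ is progressive.} Given $I(k)*W^k$, the witnesses have
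distinct indices in $U$, so they cover $U$. Each of these threads has the form
$K[\take\ell]$. By item 1 of Definition~\ref{def:correct}, $\ell$ is allocated in
$\sigma$, so the invariant owns it, and \rl{Empty} gives $\sigma(\ell)=\None$.
Thus no thread is reducible, although $k\ge1$ threads are not values. This
contradicts item 3.

We prove the following for all $i$ and $e'$, by L\"ob induction:
\[
\reg(\rho,I,W)*\hdl\rho*\s{thr}(i,e')*\obs\emptyset\vdash
 \wpre{e'}{v.\ (i=0\Rightarrow\varphi\,v)*\obs\emptyset}.\tag{$\dagger$}
\]
With the region open, we can \emph{advance} $(T;\sigma)$ by any step of thread
$i$, updating $\s{thr}$ to match. The new configuration is reachable, so
$n+1\le N$ by item 4, and advancing releases $\$1$. Each rule for a program step
supplies $\lc1$, with which we remove the later from the induction hypothesis.

\emph{Values.} If $e'$ is a value $v$, open the region. Item 2 gives
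$i=0\Rightarrow\varphi\,v$. Delete $i$ from $U$ and apply \rl{Reg-leave}. If
$k>1$, we have $I(k-1)$. If $k=1$, all threads are values, so $\sigma=\emptyset$
by item 3. What remains of the invariant is then an Iris proposition, which
entails $I(0)=\emp$.

If $e'$ is not a value, opening and closing the region shows that it occurs in a
reachable configuration. By item 1, $e'=K[a]$, where $a$ is a pure redex, a heap
operation from the table, or a fork.

\emph{Pure steps.} Open the region, advance, and close it. Then apply
\rl{Wp-pure} and the induction hypothesis.

\emph{Heap operations.} Apply \rl{Wp-bind}, and then \rl{Wp-heap} or
\rl{Wp-take}. For the wait conjunct of \rl{Wp-take}, the assertions
$\s{thr}(i,e')$ and $\vacant\ell$ form $W$. With the handle and $\obs\emptyset$
this gives $\s{waiting}$. For the step, open the region. By item 1, $a$ is
blocked or reducible in $\sigma$. If it is blocked, we own $\ell\mapsto\None$ and
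are done. Otherwise $n+1\le N$, so the invariant provides $\$1$ and a
precondition $A$; we take $j=0$. The returned $B(w)$ and the untouched cells
describe a heap $\sigma'$ with $(a;\sigma)\to(w;\sigma')$. In the case of
$\kw{ref}$, this is because exclusivity of $\mapsto$ shows that the new location
is not in $\sigma$. Advance by this step, close the region, and use the induction
hypothesis for $K[w]$.

\emph{Forks.} For $a=\kw{fork}\,\{e''\}$, apply \rl{Wp-bind} and \rl{Wp-fork}.
Open the region and advance. Adding the new index $i'$ to $U$ yields
$\s{thr}(i',e'')$ and $I(k+1)$. The induction hypothesis for $(i',e'')$ proves
the child's wand. The parent closes the region and uses the induction hypothesis
for $(i,K[()])$.

Finally, $\$N$ establishes $I(1)$ for $(0,[e],\emptyset,\{0\})$, and we keep
$\s{thr}(0,e)$. The rules \rl{Reg-new} and \rl{Reg-close} and the statement
$(\dagger)$ give the triple.
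\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:term}]
If $e$ is $N$-correct with $N$ finite, its executions have the stated form.
Conversely, suppose they have this form. Every finite execution extends to a
maximal one, and a thread that is neither a value, reducible nor blocked must be
excluded separately, since another thread could repair its location. We therefore
read the right-hand side as including item 1, as is usual: an execution that
reaches such a thread has gone wrong and ends there. Items 1--3 then hold, and it
remains to bound the length of executions.

Reduction commutes with permutations of locations, so the supremum of the lengths
of executions from a configuration is invariant under them. A configuration has
finitely many successors up to permutation. Indeed, the only choices are the
thread and the allocated location, and all locations that do not occur in the
configuration are interchangeable. So a configuration with unbounded executions
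has a successor with unbounded executions. Iterating would give an infinite
execution. Hence $e$ is $N$-correct for some finite $N$, and
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Channels and locks as libraries}\label{sec:derive}

This section proves Theorem~\ref{thm:derived}. None of the operations contains a
loop, so each uses a constant number of time credits, which we leave implicit.

\subsection{The subprotocol relation}

Actris constructs its protocols, over any set $V$ of messages, as a solution of
\[
\mathit{Proto}\cong1+\{\snd,\rcv\}\times
 (V\to{\blacktriangleright}\mathit{Proto}\to\mathit{iProp}),
\]
together with duality, concatenation and higher-order ghost
variables~\cite[\S9.1, \S9.4, \S9.7]{actris}. We let $V$ consist of pairs of a
value and a footprint. A protocol is then either $\pend$ or $a\Phi$, where
$\Phi(w,q)$ is a \emph{linear} proposition that is contractive in $q$. The
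constructor $a\msg{\vec x}{v}{P}p$ has the predicate
$\exists\vec x.\ w=v*P*\later(q=p)$, with $\later(q=p)$ read as an Iris
proposition. Duality is an involution. It flips $a$ and replaces $\Phi(w,q)$ by
$\Phi(w,\overline q)$. The protocol $a\Phi\cdot p$ has the predicate
$\exists q'.\ \Phi(w,q')*\later(q=q'\cdot p)$.

We read the guarded recursive definition of~\cite[\S9.2]{actris} in the linear
logic:
\begin{align*}
\pend\sub\pend&:=\emp\\
\snd\Phi\sub\snd\Psi&:=\forall v,q.\ \Psi(v,q)\wand
  \exists p.\ \Phi(v,p)*\later(p\sub q)\\
\rcv\Phi\sub\rcv\Psi&:=\forall v,p.\ \Phi(v,p)\wand
  \exists q.\ \Psi(v,q)*\later(p\sub q)\\
\rcv\Phi\sub\snd\Psi&:=\forall v,w,p,q.\ \Phi(v,p)*\Psi(w,q)\wand
  \exists z.\ \later(p\sub\snd w.z)*\later(\rcv v.z\sub q)
\end{align*}
All other cases are $\False$. The next two lemmas follow their counterparts in
Actris. We give the proofs because no resource may be discarded here.

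\begin{lemma}\label{lem:sub}
The subprotocol rules of Figure~\ref{fig:derived} hold.
\end{lemma}
\begin{proof}
\rl{refl} follows by L\"ob induction, choosing the same tail. The rules
\rl{mono}, \rl{send-in} and \rl{recv-in} follow by unfolding, using \rl{refl} for
the last two. For \rl{swap}, take $z:=p$ and use \rl{refl} twice. For
\rl{send-out} and \rl{recv-out}, each applicable clause assumes the message
predicate of the protocol with binders. This provides $\vec x$ and $P$, to which
we apply the premise. The remaining rules use L\"ob induction.

\rl{trans}. If the three heads agree, compose the two wands and apply the
induction hypothesis; three copies of $\pend$ are trivial. Two mixed cases
remain. In each, we are given a message $(v,p)$ of the first protocol and a
message $(w,q)$ of the third.
\begin{itemize}
\item Heads $\rcv,\rcv,\snd$. The first premise gives a message $(v,p')$ of the
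  middle protocol with $\later(p\sub p')$. The second gives $z$ with
  $\later(p'\sub\snd w.z)$ and $\later(\rcv v.z\sub q)$. Compose the first two of
  these relations.
\item Heads $\rcv,\snd,\snd$. The second premise gives a message $(w,q')$ of the
  middle protocol with $\later(q'\sub q)$. The first gives $z$ with
  $\later(p\sub\snd w.z)$ and $\later(\rcv v.z\sub q')$. Compose the last
  relation with $\later(q'\sub q)$.
\end{itemize}

\rl{dual}. Duality exchanges the second and third clauses. In the fourth clause,
the induction hypothesis turns $\later(p\sub\snd w.z)$ and
$\later(\rcv v.z\sub q)$ into $\later(\rcv w.\overline z\sub\overline p)$ and
$\later(\overline q\sub\snd v.\overline z)$. So $\overline z$ is the required
witness.

\rl{append}. For $\pend$ the goal is $p_3\sub p_4$. For equal heads, pass
$p_3\sub p_4$ to the induction hypothesis. In the fourth clause take the witness
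$z\cdot p_3$. Use the induction hypothesis with $p_3\sub p_3$ for the first
conjunct and with $p_3\sub p_4$ for the second.
\end{proof}

For a list $b=v_1\dots v_n$, write $\rcv b.p$ for $\rcv v_1.\dots\rcv v_n.p$.
Let $b_i$ be the messages in transit from side $i$, and define
\[
\s{cons}(b_0,b_1,p_0,p_1):=\exists p.\
 (\rcv b_1.p\sub p_0)*(\rcv b_0.\overline p\sub p_1).
\]
This is symmetric in the two sides. By \rl{trans}, it is preserved when $p_i$ is
weakened along $\sub$.

\begin{lemma}\label{lem:cons}
\begin{enumerate}
\item $\emp\vdash\s{cons}(\epsilon,\epsilon,p,\overline p)$.
\item $\s{cons}(b_0,b_1,\snd v.q,p_1)\vdash
  \later^{|b_1|}\s{cons}(b_0v,b_1,q,p_1)$.
\item $\s{cons}(b_0,wb_1,\rcv\msg{\vec x}{v}{P}q,p_1)\vdash
  \exists\vec x.\ w=v*P*\later\s{cons}(b_0,b_1,q,p_1)$.
\item $\s{cons}(b_0,b_1,\pend,\pend)\vdash b_0=b_1=\epsilon$, with no linear
  resources left over.
\item $\s{cons}(b_0,\epsilon,\rcv\Phi,p_1)\vdash\False$ if $p_1=\pend$, or if
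  $b_0=\epsilon$ and $p_1$ is a receive.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is \rl{refl}. For item 2 we first show, by induction on $b$,
\[
\rcv b.p\sub\snd v.q\ \vdash\ \later^{|b|}\exists p'.\
 (p\sub\snd v.p')*(\rcv b.p'\sub q).
\]
For $b=\epsilon$ take $p':=q$. For $b=wb'$, the fourth clause gives $z$ with
$\later(\rcv b'.p\sub\snd v.z)$ and $\later(\rcv w.z\sub q)$. The induction
hypothesis gives $p'$ with $p\sub\snd v.p'$ and $\rcv b'.p'\sub z$. Then
$\rcv w.\rcv b'.p'\sub\rcv w.z\sub q$ by \rl{mono} and \rl{trans}.

Apply this to the first conjunct of $\s{cons}$. From $p\sub\snd v.p'$, the rule
\rl{dual} gives $\rcv v.\overline{p'}\sub\overline p$. Hence
$\rcv b_0.\rcv v.\overline{p'}\sub\rcv b_0.\overline p\sub p_1$, and $p'$ is the
new witness.

Item 3 is the third clause, applied to the message $(w,\rcv b_1.p)$. Item 4 holds
because only $\pend$ is below $\pend$, and that relation is $\emp$. In item 5,
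$p\sub\rcv\Phi$ forces $p$ to be a receive, so $\overline p$ is a send. Then
$\rcv b_0.\overline p$ is not below $\pend$, and $\overline p$ is not below a
receive.
\end{proof}

\subsection{Channel ownership}

Let $\s{seg}(r,\epsilon,s):=(r=s)$ and
$\s{seg}(r,vb,s):=\exists r'.\ r\Mapsto\Some(v,r')*\s{seg}(r',b,s)$. Each side
$i$ has a ghost variable $\gamma_i$ that stores a protocol and two locations. It
has exclusive halves $\mapsto_\bullet$ and $\mapsto_\circ$, which agree under a
later and can be updated together. With parameters $\gamma_0$, $\gamma_1$ and
$f$, define
\begin{align*}
\s{body}:={}&\exists(p_i,s_i,r_i,b_i)_{i=0,1}.\ \s{cons}(b_0,b_1,p_0,p_1)\ *\\
 &\Sep_{i=0,1}\big(\gamma_i\mapsto_\bullet(p_i,s_i,r_i)*
  \s{seg}(r_{1-i},b_i,s_i)*s_i\Mapsto\None\big)\\
I(k):={}&\s{body}*\big((k=2*f\Mapsto\kw{false})\vee
  (k=1*f\Mapsto\kw{true}*\exists i,s,r.\ \gamma_i\mapsto_\circ(\pend,s,r))\big)\\
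W:={}&\exists i,\Phi,s,r.\ \gamma_i\mapsto_\circ(\rcv\Phi,s,r)*\vacant r\\
c\ch p:={}&\exists\rho,\gamma_0,\gamma_1,f,i,s,r,p'.\ \reg(\rho,I,W)*\hdl\rho*
  c\Mapsto(s,r,f)*\gamma_i\mapsto_\circ(p',s,r)*\later(p'\sub p)
\end{align*}
Weakening of $c\ch p$ follows from \rl{trans}.

\emph{Progress.} Assume $I(k)*W^k$, and work under one later so that the ghost
variables agree. A witness for side $i$ shows that $p_i$ is a receive. It also
shows that $b_{1-i}=\epsilon$, because otherwise $r_i$ would hold a $\kw{Some}$,
contradicting \rl{Empty}. The $\circ$-halves are exclusive. So for $k=2$ both
sides have a witness, and for $k=1$ one side has a witness and the other is at
$\pend$. Both cases contradict Lemma~\ref{lem:cons}(5).

\emph{Start.} At the fork, allocate the ghost variables with $p$ and
$\overline p$, and apply \rl{Reg-new} inside \rl{Wp-fork}. The child's handle
completes $c_1\ch\overline p$. The parent closes the region with $I(2)$, using
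Lemma~\ref{lem:cons}(1).

The other operations each take at least four steps before they open the region,
so four later credits are available. We use three of them to remove the laters
from $p'\sub p$, from the invariant, and from ghost agreement. By symmetry,
assume that the endpoint is side $0$.

\emph{Send.} By \rl{send-in} and \rl{trans} we may assume $p'\sub\snd v.q$, where
$v$ and $q$ are already instantiated. Open the region at the store to $s$, and
weaken $p_0=p'$ to $\snd v.q$. We own the $|b_1|$ cells of the incoming list, so
we may take $j=|b_1|$ in \rl{Wp-heap}. These credits remove the laters of
Lemma~\ref{lem:cons}(2). The store extends the outgoing list to $b_0v$, with the
new cell $s'$ at its end. Set $\gamma_0$ to $(q,s',r)$ and close the region. The
final store restores $c\ch q$.

\emph{Receive.} Since $p'$ is below a receive, it is a receive. So $\vacant r$
completes $W$, which proves the wait conjunct of \rl{Wp-take}. For the step, open
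the region. If $b_1=\epsilon$, then $r=s_1$ holds $\None$. Otherwise $b_1=wb$ and
$r$ holds $\Some(w,r')$. Weaken $p_0$ and apply Lemma~\ref{lem:cons}(3), using
the fourth credit. This yields $\vec x$, $w=v$ and $P$. Set $\gamma_0$ to
$(p,s,r')$, where $p$ is the tail, and close the region while keeping
$r\Mapsto\None$. The remaining code frees $r$ and updates $c$.

\emph{Close.} The relation $p'\sub\pend$ gives $p'=\pend$ and holds no linear
resources. Free $c$, and open the region at the $\kw{CAS}$. If $k=2$, the
$\kw{CAS}$ succeeds. We deposit our $\circ$-half and leave with $I(1)$. If $k=1$,
it fails, and both protocols are $\pend$. By Lemma~\ref{lem:cons}(4) both lists
are empty, so the only linear resources in the invariant are the cells $s$, $r$
and $f$. We keep them, leave with $I(0)$, and free them.

\subsection{Locks}

\emph{Ordered locks.} Let $\s{locked}$ be an exclusive ghost token. Let
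$\s{lock}^\pi$ be a fraction $\pi$ of a cancellable Iris invariant with contents
\[
(\exists v.\ \ell\mapsto\Some v*R\,v*\s{locked})\vee(\ell\mapsto\None*\due\lambda).
\]
Creation and splitting are the rules for cancellable invariants. To acquire, use
\rl{Wp-take}. In the wait conjunct, opening the invariant is the required update
to $\due\lambda$, because \rl{Empty} refutes the first disjunct. In the step, the
second disjunct means that the thread is blocked. In the first disjunct we take
out $R\,v*\s{locked}$, and put back $\ell\mapsto\None$ with a token from
\rl{Obs-add}. To release, $\s{locked}$ refutes the first disjunct. We spend
$\due\lambda$ on \rl{Obs-del} and close the invariant with the first disjunct.
The last rule is proven in the same way, after cancelling the invariant.

\emph{Session locks.} Take an authority $\s{auth}(k)$ in $(\mathbb N,+)$ whose
fragment $1$ is called $\s{ticket}$, and a fractional ghost variable $\gamma$.
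Define
\begin{gather*}
I(k):=\s{auth}(k)*\big((\exists v.\ \ell\Mapsto\Some v*R(k,v)*\gamma\mapsto_1k)
  \vee(\ell\Mapsto\None*\gamma\mapsto_{1/2}k*\s{ticket})\big)\\
W:=\s{ticket}*\vacant\ell\\
\s{shared}:=\reg(\rho,I,W)*\hdl\rho*\s{ticket}\qquad
\s{held}(k):=\reg(\rho,I,W)*\hdl\rho*\gamma\mapsto_{1/2}k
\end{gather*}
where the names are existentially quantified in the last two definitions. The
pair $(I,W)$ is progressive: \rl{Empty} selects the second disjunct, and then
there are $k+1$ tickets against $\s{auth}(k)$.

Creation is \rl{Reg-new} followed by \rl{Reg-close} with the second disjunct. To
acquire, our ticket proves the wait conjunct. In the step, the second disjunct
means that the thread is blocked. In the first we exchange the ticket for
$R(k,v)$ and half of $\gamma$.

In the remaining rules, the holder's half of $\gamma$ selects the second disjunct
and determines the count. Releasing reverses the exchange. To release and leave,
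destroy the recovered ticket, decrement $\s{auth}$ and $\gamma$, and apply
\rl{Reg-leave}. To fork, increment $\s{auth}$ and $\gamma$, and give the new
ticket to the child in \rl{Wp-fork}. From $\s{held}(1)$, keep $\ell\Mapsto\None$
and leave with $I(0)$. This completes the proof of Theorem~\ref{thm:derived}.
\qed

\section{Related work}

\subsection{Message passing and separation logic}

Our protocols, subprotocol relation and consistency relation come from Actris
2.0~\cite{actris}. The idea of obtaining deadlock freedom from linearity in a
program logic comes from LinearActris~\cite{linear}, which builds on connectivity
graphs~\cite{cgraphs}. Its model treats channels as language primitives. In ours,
the graph is first-order ghost state that does not mention channels, and each
library proves its own progress condition. This separation is what admits
swapping, locks and Iris invariants. Multris~\cite{multris} and
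Mixtris~\cite{mixtris} extend Actris to multiparty communication and mixed
choice, with safety as their guarantee.

Defining linear propositions as predicates over an affine logic is the approach
of Iron~\cite{iron}. Letting a step remove a varying number of laters is due to
Matsushita et al.~\cite{rhb}. Counting arguments like Lemma~\ref{lem:count} occur
in progress proofs for calculi based on linear logic~\cite{races}.

\subsection{Locks and obligations}

Our obligations and ordered locks follow Leino et al.~\cite{lms} and Hamin and
Jacobs~\cite{hamin}. Our session locks are a program-logic analogue of the
higher-order locks of Jacobs and Balzer~\cite{locks}, whose type system also
combines acyclic sharing with orders inside lock groups. Balzer et
al.~\cite{manifest} give a type system for deadlock-free shared sessions. Neither
type system addresses functional correctness.

TaDA Live~\cite{tada}, Lilo~\cite{lilo} and Lawyer~\cite{lawyer} prove liveness
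under fair scheduling, including for hand-written spin loops. Those loops are
outside the scope of Corollary~\ref{cor:term}. These logics rely on explicit
obligations, and do not derive progress from session duality.

\subsection{Completeness}

Hostert et al.~\cite{complete} proved the first completeness theorems for
Iris-based logics, and \S\ref{sec:complete} adapts their method. We know of no
earlier logic for higher-order programs that has been shown sound and complete
for deadlock and leak freedom.

\section{Conclusion and future work}

We have shown that the protocol rules of Actris 2.0 can coexist with locks and
invariants in a logic whose closed triples characterise safety, deadlock freedom,
leak freedom and termination exactly. Three limitations remain.

\paragraph{Liveness.}
For programs that do not terminate, Definition~\ref{def:correct} gives global
progress only, and one thread may wait forever while another runs. A complete
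logic for fair termination or starvation freedom would need more than finitely
many time credits.

\paragraph{More libraries.}
Completeness concerns closed programs and does not promise modular proofs. Our
derived rules cover neither multiparty sessions nor cycles that consist of
session channels alone. For those one has to design a suitable region.

\paragraph{Mechanisation.}
The model uses only existing Iris and Actris constructions, so a mechanisation
could build directly on their libraries.

\begin{thebibliography}{99}\small
\bibitem{manifest} S. Balzer, B. Toninho, F. Pfenning. Manifest deadlock-freedom
for shared session types. ESOP 2019.
\bibitem{iron} A. Bizjak, D. Gratzer, R. Krebbers, L. Birkedal. Iron: Managing
obligations in higher-order concurrent separation logic. POPL 2019.
\bibitem{tada} E. D'Osualdo, J. Sutherland, A. Farzan, P. Gardner. TaDA Live:
Compositional reasoning for termination of fine-grained concurrent programs.
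TOPLAS, 2021.
\bibitem{hamin} J. Hamin, B. Jacobs. Transferring obligations through
synchronizations. ECOOP 2019.
\bibitem{actris} J. K. Hinrichsen, J. Bengtson, R. Krebbers. Actris 2.0:
Asynchronous session-type based reasoning in separation logic. LMCS 18(2), 2022.
arXiv:2010.15030.
\bibitem{multris} J. K. Hinrichsen, J. Jacobs, R. Krebbers. Multris: Functional
verification of multiparty message passing in separation logic. OOPSLA 2024.
\bibitem{mixtris} J. K. Hinrichsen, I. Qu\'emerais, L. Birkedal. Mixtris:
Mechanised higher-order separation logic for mixed choice multiparty message
passing. OOPSLA 2026.
\bibitem{complete} J. Hostert, Z. Zhang, P. Liu, S. O. Gregersen, R. Jung,
J. Tassarotti. Completeness of Iris-based program logics. ICFP 2026.
\bibitem{irisref} The Iris Team. The Iris 4.5 reference, 2026.
\bibitem{locks} J. Jacobs, S. Balzer. Higher-order leak and deadlock free locks.
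POPL 2023.
\bibitem{cgraphs} J. Jacobs, S. Balzer, R. Krebbers. Connectivity graphs: A
method for proving deadlock freedom based on separation logic. POPL 2022.
\bibitem{mini} J. Jacobs, J. K. Hinrichsen, R. Krebbers. Dependent session
protocols in separation logic from first principles. ICFP 2023.
\bibitem{linear} J. Jacobs, J. K. Hinrichsen, R. Krebbers. Deadlock-free
separation logic: Linearity yields progress for dependent higher-order message
passing. POPL 2024.
\bibitem{iris} R. Jung, R. Krebbers, J.-H. Jourdan, A. Bizjak, L. Birkedal,
D. Dreyer. Iris from the ground up. JFP 28, e20, 2018.
\bibitem{races} W. Kokke, J. G. Morris, P. Wadler. Towards races in linear logic.
LMCS, 2020.
\bibitem{lilo} D. Lee, J. Lee, T. Yoon, M. Cho, J. Kang, C.-K. Hur. Lilo: A
higher-order, relational concurrent separation logic for liveness. OOPSLA 2025.
\bibitem{lms} K. R. M. Leino, P. M\"uller, J. Smans. Deadlock-free channels and
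locks. ESOP 2010.
\bibitem{rhb} Y. Matsushita, X. Denis, J.-H. Jourdan, D. Dreyer. RustHornBelt: A
semantic foundation for functional verification of Rust programs with unsafe
code. PLDI 2022.
\bibitem{time} G. M\'evel, J.-H. Jourdan, F. Pottier. Time credits and time
receipts in Iris. ESOP 2019.
\bibitem{lawyer} E. Namakonov, J. Fasse, B. Jacobs, L. Birkedal, A. Timany.
Lawyer: Modular obligations-based liveness reasoning in higher-order
impredicative concurrent separation logic. OOPSLA 2026.
\bibitem{haskell} S. Peyton Jones, A. Gordon, S. Finne. Concurrent Haskell.
POPL 1996.
\bibitem{credits} S. Spies, L. G\"aher, J. Tassarotti, R. Jung, R. Krebbers,
L. Birkedal, D. Dreyer. Later credits: Resourceful reasoning for the later
modality. ICFP 2022.
\end{thebibliography}

\end{document}
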